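\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Sums of squares programs in one variable]{The algebraic degree of sums of squares programs in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the algebraic degree of a semidefinite program with general Hankel constraints, in every size and rank. In particular, we determine the algebraic degree of linear optimization over the Gram spectrahedron of a general binary form of any even degree.
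\end{abstract}
\maketitle

\section{The algebraic degree of a sums of squares program}

Let $S_i$ be the space of binary forms of degree $i$, let $d\ge1$, and put $V=S_d$ and $n=d+1$. Multiplication takes a symmetric $n\times n$ matrix $X\in S^2V$ to a form $f_X\in S_{2d}$, and $X$ is called a Gram matrix of $f_X$. Dually, an element $H$ of $\cH=S_{2d}^*$ defines the Hankel matrix $(a,b)\mapsto H(ab)$ in $S^2V^*$. A sums of squares program in one variable asks to
$$\text{minimize }\langle C,X\rangle\quad\text{subject to}\quad X\succeq0,\quad H_i(f_X)=b_i\quad(1\le i\le m),$$
where $C\in S^2V^*$, $H_i\in\cH$ and $1\le m\le 2d+1$. Its algebraic degree in rank $r$ is the number $\Delta(m,d,r)$ of complex solutions $(X,Y)$, for general data, of the optimality conditions
\begin{equation}\label{kkt}
H_i(f_X)=b_i,\qquad Y\in C+\langle H_1,\dots,H_m\rangle,\qquad YX=0
\end{equation}
with $\rank X=r$. When $m=2d+1$, the feasible set consists of the positive semidefinite Gram matrices of one form, i.e.\ it is a Gram spectrahedron.

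The algebraic degree of a semidefinite program was introduced in \cite{NRS}, and it was determined in \cite{vBR} for constraint matrices that are general among all symmetric matrices. Hankel matrices are far from general. Chua, Plaumann, Sinn and Vinzant \cite{CPSV} point out that the degrees for Gram spectrahedra are not well understood, and they treat binary sextics by means of Kummer surfaces (see also \cite{ORSV}). Ternary quartics were studied numerically in \cite{PSV}, and the related degree of the central curve was computed for binary sextics and octics in \cite{HST}. Apart from the classical count of representations as a sum of two squares, we know of no earlier formula valid for all $d$. We settle the problem for binary forms. Forms in more variables are not treated here.

The answer is a linear combination of the degrees of general programs. For $I=\{i_1<\dots<i_r\}$ let
$$\psi_I=\sum_{1\le j_1<\dots<j_r}\det\left(\binom{i_a-1}{j_b-1}\right)_{1\le a,b\le r},\qquad \psi_\emptyset=1,$$
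be the coefficients of \cite{LLT}, and put
$$\delta_r(k,t)=\sum_I\psi_I\,\psi_{\{1,\dots,t\}\setminus I},$$
summed over the $r$-element subsets $I\subset\{1,\dots,t\}$ with sum $k$. By \cite[Theorem 1.1]{vBR}, this is the algebraic degree for matrices $X$ of size $t$ and rank $r$ with $k$ general constraints.

The coefficients of the combination come from a power series in three variables $p,x,y$. Let
\begin{gather*}
\epsilon(z)=\frac z{1-z},\qquad q=xy^2,\qquad \zeta=\epsilon(p)+\epsilon(pq),\\
\eta=\epsilon(y)+\epsilon(xy)-4\epsilon(q)+2\epsilon(pq).
\end{gather*}
Then $\eta/y$ is an invertible power series. Set
\begin{multline*}
\Gamma_{k,t}=\frac{y\,(1+\zeta)}{\eta\,(1+\zeta-\eta)(1-y)^2(1-xy)^2}\\
\times\frac{(1-x)^{k+2}(1-q)^4(1+q-2pq)^{m-1}}{(1-p^2q)^{m+1}(1+q-2xy)^{2t+1}(1+q-2y)^{k-2t+1}},
\end{multline*}
and let $\gamma(k,t)$ be the coefficient of $p^{2d+1-m}x^{n-t}y^{2d+1-k}$ in $(-1)^{m+1}\Gamma_{k,t}$.

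\begin{theorem}\label{main}
For $1\le m\le 2d+1$ and $1\le r\le n$,
$$\Delta(m,d,r)=\sum_{t=r}^{n}\ \sum_{k=1}^{2d+1}\gamma(k,t)\,\delta_r(k,t).$$
\end{theorem}

The integers $\gamma(k,t)$ do not depend on $r$. At $x=0$ we have $\Gamma_{k,n}=(1-2y)^{2d+1-k}/(1-2y+py)$, so the terms with $t=n$ add up to the degree $\delta_r(m,n)$ of a general program. The other terms are the correction due to the Hankel structure. For Gram spectrahedra we may set $p=0$, and $\gamma(k,t)$ becomes the coefficient of $x^{n-t}y^{2d+1-k}$ in
\begin{equation}\label{gram}
\frac{(1-x)^{k+2}(1+q)^{2d}(1-q)^6\,(1+q-2y)^{2t-k-2}}{\bigl((1+x)(1+3q)-6xy-2x^2y^3\bigr)(1+q-2xy)^{2t+2}}.
\end{equation}

\section{An intersection number on the Lagrangian Grassmannian}

We write $c_*$ for MacPherson's transformation from constructible functions to homology, and $\Eu$ for the local Euler obstruction \cite{Mac}. The transformation $c_*$ commutes with proper pushforward, and $c_*(\Eu_W)$ is the Chern--Mather class of $W$. On a smooth projective variety $M$ we identify homology with cohomology. We use three known results.

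\smallskip
(A) \cite{STV}, \cite[Corollary 1.2]{MRWW}. Let $W\subset\C^m$ be closed and of pure dimension. A general linear function $b$ has
$(-1)^{\dim W}\chi(\Eu_W\cdot 1_{b\ne c})$ critical points on the smooth locus of $W$, where $c\in\C$ is general.

\smallskip
(B) \cite[Theorem 1.2]{Sch}. If $\alpha$ and $\alpha'$ are constructible for transversal Whitney stratifications of $M$, then $c_*(\alpha\alpha')=c_*(\alpha)c_*(\alpha')/c(T_M)$. This applies to a general translate of $\alpha'$ when $M$ is homogeneous. For a general member $D$ of a base point free linear system it gives $c_*(\alpha 1_D)=c_*(\alpha)\,D/(1+D)$.

\smallskip
(C) \cite{Ver}. Let $\Sigma_\tau\subset M$, $\tau\in\C^*$, be an algebraic family of locally closed submanifolds. Put $\varphi(P)=\chi(\Sigma_\tau\cap\mathbb D)$, where $\mathbb D$ is a small coordinate polydisc around $P$ and $|\tau|$ is much smaller than its radius. Then $\varphi$ is constructible, it does not depend on the coordinates, and $c_*(\varphi)=c_*(1_{\Sigma_\tau})$ for small $\tau\neq0$.

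\smallskip
Let $G$ be the Grassmannian of Lagrangian subspaces of $V\oplus V^*$. We write its points as pairs $(K,\beta)$, where $K\subset V$ is a subspace and $\beta\in S^2K^*$. The corresponding Lagrangian is
$$L=\{(a,\lambda):a\in K,\ \lambda|_K=\beta(a,\cdot)\},$$
and $L\cap V=\ker\beta$. The points with $K=V$ form the open set $S^2V^*\subset G$. The point with $K=0$ is denoted by $\infty$. Translation by $Y\in S^2V^*$ extends to $G$ as $(K,\beta)\mapsto(K,\beta+Y|_K)$. It lies in the connected group $Sp(V\oplus V^*)$, so it acts trivially on homology.

Let $G_r=\{L:\dim L\cap V\ge r\}$. It has the desingularization
$$\pi:Z=\{(U,L)\in\Gr(r,V)\times G: U\subset L\cap V\}\longrightarrow G_r.$$
The kernel of the surjection $T_G=S^2L^*\to S^2U^*$ extends the tangent bundle of the locus $\dim L\cap V=r$. Hence
\begin{equation}\label{mather}
c_*(\Eu_{G_r})=c(T_G)\,\sigma_r,\qquad\text{where}\quad\sigma_r=\pi_*\bigl(c(S^2U^*)^{-1}\bigr).
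\end{equation}

Finally let $\P=\P(S_{2d})$, with hyperplane class $\xi$, and let
$$\Omega=\{([f],H)\in\P\times\cH:H(f)\ne0\}\subset\P\times G.$$

\begin{proposition}\label{reduction}
$$\Delta(m,d,r)=(-1)^{m-\binom{r+1}2}\int_{\P\times G}\frac{\xi^{m-1}}{(1+\xi)^m}\,c_*(1_\Omega)\,\sigma_r.$$
\end{proposition}

\begin{proof}
Let $\cL=\langle H_1,\dots,H_m\rangle$, and let $b$ be the linear form on $\cL$ with $b(H_i)=b_i$. The genericity conditions below are constructible in the data, so we may impose them simultaneously.

As in \cite{NRS}, the variety $YX=0$ is the union of the images of the vector bundles $S^2U\oplus S^2(V/U)^*$ over the Grassmannians $\Gr(j,V)$, $0\le j\le n$. Each image is irreducible of dimension $\binom{n+1}2$, and $\rank X+\rank Y=n$ on a dense open subset of it. The solutions of \eqref{kkt} form a general fibre of the map $(X,Y)\mapsto(X|_{\cL},\,Y\bmod\cL)$ to a space of the same dimension. So they are finite in number, and all satisfy $\rank X+\rank Y=n$.

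For general $C$ the space $C+\cL$ is transversal to all rank strata. Therefore $W=\{H\in\cL:C+H\in G_r\}$ is empty or of pure dimension $m-\binom{r+1}2$, and $\Eu_W$ is the pullback of $\Eu_{G_r}$. At a matrix $Y$ of corank $r$, the conormal space of $G_r$ is $S^2\ker Y$, and by transversality it injects into $\cL^*$. Thus the solutions with $\rank X=r$ correspond bijectively to the critical points of $b$ on the part of $W$ where the corank is $r$. This part is dense, so it contains all critical points of the general function $b$ on the smooth locus.

The translate of $G_r$ by $-C$ is defined by a general Lagrangian in place of $V$, so it is a general translate under the symplectic group. The hyperplane $\{b=c\}$ is a translate of $\cL'=\ker b$. Now (A), (B) and \eqref{mather} give
$$\Delta(m,d,r)=(-1)^{m-\binom{r+1}2}\int_Gc_*(1_{\cL}-1_{\cL'})\,\sigma_r.$$

The annihilators of $\cL$ and $\cL'$ define general linear subspaces $\Lambda\subset\Lambda'$ of $\P$, of codimensions $m$ and $m-1$. The fibre of $\Omega\cap(\Lambda\times G)$ over $H\in\cH$ is empty if $H\in\cL$, and is an affine space otherwise. The same holds for $\Lambda'$ and $\cL'$. So $1_{\cL}-1_{\cL'}$ is the pushforward to $G$ of $1_\Omega(1_{\Lambda'}-1_\Lambda)$. By (B), the class of this function is $c_*(1_\Omega)$ times
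$$\Bigl(\frac\xi{1+\xi}\Bigr)^{m-1}-\Bigl(\frac\xi{1+\xi}\Bigr)^{m}=\frac{\xi^{m-1}}{(1+\xi)^m}.\qedhere$$
\end{proof}

\section{A desingularization of the closure of the Hankel matrices}

We use the classical fact that the inverses of Hankel matrices are B\'ezout matrices (see \cite[Proposition 7.2]{MSUZ}). In an affine coordinate $z$, the B\'ezout matrix of $A,B\in S_{d+1}$ is
$$\Bez(A,B)=\frac{A(z)B(z')-B(z)A(z')}{z-z'}\in S^2V.$$
This defines an isomorphism $\wedge^2S_{d+1}\cong S^2V$. So the B\'ezout matrices form the affine cone over the Pl\"ucker embedding of $\Gr(2,d+2)$, which has dimension $2d+1$. If $A$ and $B$ are coprime and $A$ does not vanish at $z=\infty$, then $\Bez(A,B)$ is invertible, and its inverse is the Hankel matrix
\begin{equation}\label{inverse}
H(f)=\sum_{A(z)=0}\Res\frac{f\,dz}{AB}.
\end{equation}
Indeed, if $A$ has simple zeros $z_i$, then evaluation at the $z_i$ diagonalizes $\Bez(A,B)$, with entries $A'(z_i)B(z_i)$. The general case follows by continuity.

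\begin{proposition}\label{closure}
This statement holds for all $d\ge0$. The closure $\overline\cH$ of $\cH$ in $G$ consists of $\infty$ and the pairs $(K,\beta)$ such that
$$K=gS_{d-e},\qquad \beta(ga,gb)=H'(ab)$$
for some $0\le e\le d$, $0\ne g\in S_e$ and $H'\in S_{2d-2e}^*$. It is smooth away from $\infty$, and its blowup $M_d$ at $\infty$ is smooth.
\end{proposition}

\begin{proof}
The pairs with $\beta$ nondegenerate form an open subset of $G$. The map $(K,\beta)\mapsto\beta^{-1}\in S^2K$ identifies this subset with $S^2V$, and takes $\infty$ to $0$. By \eqref{inverse} and comparison of dimensions, $\overline\cH$ meets this chart in the cone of B\'ezout matrices. The cone is smooth away from its vertex, and blowing up the vertex resolves it.

If $A=gA'$ and $B=gB'$ with $A',B'$ independent and coprime, then $\Bez(A,B)=g(z)g(z')\Bez(A',B')$. So the nonzero points of the cone have the stated form.

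Every $(K,\beta)$ can be moved into the chart by a translation from $\cH$. To see this, choose $\dim K$ points at which evaluation is an isomorphism on $K$, and add a large multiple of the sum of the squares of these evaluations. Translations from $\cH$ preserve $\overline\cH$. They also act transitively on the stated pairs with a given $g$, because $S_{2d}^*\to(g^2S_{2d-2e})^*$ is surjective. All assertions follow.
\end{proof}

The group $\C^*$ acts on $G$ and on $M_d$ by scaling $\beta$. This action was used in \cite{MMW} to study maximum likelihood degrees. Let $v$ be the equivariant class of the scaling character. The fixed components of $M_d$ that do not lie over $\infty$ are the varieties
$$\{(gS_{d-e},0)\}\cong\P(S_e),\qquad 0\le e\le d.$$
On such a component let $h$ be the hyperplane class, and put $t=d+1-e$ and $w=v+2h$.

\begin{lemma}\label{normal}
The equivariant normal bundle $N$ of $\P(S_e)$ in $M_d$ satisfies
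$$\frac{c(N)}{c_{\rm top}(N)}=\Bigl(\frac{1+w}{w}\Bigr)^{2t-1}\Bigl(\frac{1+h-w}{h-w}\Bigr)^{2t+1+e}\Bigl(\frac{w}{w-1}\Bigr)^{2t+1}.$$
\end{lemma}

\begin{proof}
At $(K,0)$ the tangent space of $G$ is $S^2K^*\oplus{\rm Hom}(K,V/K)\oplus S^2(V/K)$, with weights $1,0,-1$. Write $N=N^+\oplus N^-$ accordingly. It has rank $2d+1-e=(2t-1)+e$.

By Proposition \ref{closure}, $N^+$ contains the Hankel forms on $K$. They form the bundle $S_{2t-2}^*\otimes\cO(2)$, with $2t-1$ Chern roots equal to $w$.

Suppose that $g$ has simple zeros $z_1,\dots,z_e$, and identify $V/K$ with $\C^e$ by evaluation. The Hankel matrices $f\mapsto\sum f(z_i)/\lambda_i$ extend to a family of points of $\overline\cH$ parametrized by $\lambda\in\C^e$. At $\lambda=0$ this family passes through $(K,0)$, and its tangent space consists of the diagonal matrices in $S^2(V/K)$. By the rank count, we have found all of $N^+$, and all of $N^-$ at such $g$.

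For arbitrary $g$ let $D\subset\P^1$ be its zero scheme, and let $E_i$ be the bundle with fibres $H^0(D,\cO(i))=S_i/gS_{i-e}$. Multiplication by the equation of the diagonal of $\P^1\times\P^1$ gives a map $E_d^{\otimes2}\to E_{d+1}^{\otimes2}$, whose cokernel is $E_{2d+2}$ at every $g$. Its kernel is therefore a subbundle of rank $e$. The kernel agrees with $N^-$ where $g$ has simple zeros, and hence everywhere. Since $[E_i]=(i+1)-(i+1-e)[\cO(-1)]$, we get
$$[N^-]=[E_d]^2-[E_{d+1}]^2+[E_{2d+2}]=(2t+1+e)[\cO(-1)]-(2t+1)[\cO(-2)].$$
With the weight $-v$ included, the Chern roots of $\cO(-1)$ and $\cO(-2)$ become $h-w$ and $-w$.
\end{proof}

We lift $\sigma_r$ to a power series in equivariant cohomology by giving $S^2U^*$ the weight $v$ in \eqref{mather}. It vanishes at $\infty$, because $\infty\notin G_r$.

\begin{lemma}\label{segre}
Consider a family of fixed points $(K,0)$ such that $K$ is the sum of $t$ copies of a line bundle of class $-h$, and put $w=v+2h$. On this family $\sigma_r$ restricts to
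$$\sum_k(-1)^{k-\binom{r+1}2}\,\delta_r(k,t)\Bigl(\frac w{1+w}\Bigr)^k.$$
\end{lemma}

\begin{proof}
Both sides vanish if $t<r$. In general, the pairs with $\dim K=t$ form the bundle $S^2K^*$ over $\Gr(t,V)$. Its preimage in $Z$ is the bundle $S^2(K/U)^*$ over $\Gr(r,K)$, which is smooth of the expected dimension. We may therefore pull back first to $S^2K^*$ and then to its zero section. The result is
$$\int_{\Gr(r,t)}\frac{w^{\binom{t+1}2}}{c_{\rm top}(S^2Q^*\otimes w)\,c(S^2U^*\otimes w)},$$
where $U$ and $Q$ are now the universal bundles of $\C^t$, and $\otimes\,w$ adds $w$ to every Chern root.

Expand both denominators in the Segre classes $s(E)=c(E^*)^{-1}$. The coefficient of $(-1)^{k-\binom{r+1}2}w^k(1+w)^{-k}$ is
$$\int_{\Gr(r,t)}s_{k-\binom{r+1}2}(S^2U^*)\,s_{\binom{t+1}2-k-\binom{t-r+1}2}(S^2Q).$$
This integral is evaluated in \cite[Theorem 1.1 and Proposition 4.1]{vBR}, and it equals $\delta_r(k,t)$.
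\end{proof}

\section{A specialization to the boundary}

Let $([f],L)\in\P\times\overline\cH$ with $L\ne\infty$. Let $g$ be the form attached to $L$ by Proposition \ref{closure}, and let $z_1,\dots,z_l$ be its distinct zeros. Define
$$\kappa([f],L)=\begin{cases}(-1)^l&\text{if $\ord_{z_i}g=\ord_{z_i}f+1$ for all $i$,}\\0&\text{otherwise.}\end{cases}$$
In particular $\kappa=1$ on $\P\times\cH$. We extend $\kappa$ by zero to $\P\times G$.

\begin{proposition}\label{special}
Modulo classes supported on $\P\times\{\infty\}$,
$$c_*(1_\Omega)=\frac{c_*(\kappa)}{1+\xi}.$$
\end{proposition}

The local model in the proof is the zastava space of $SL_2$ with its superpotential (cf.\ \cite{BDF}), but we need no results about it.

\begin{proof}
Fix a general $H_0\in\cH$. In particular $H_0$ is an invertible matrix. Let
$$\Sigma_\tau=\{([f],H)\in\P\times\cH:\tau H(f)=H_0(f)\}.$$
The complement of $\Sigma_\tau$ in $\P\times\cH$ is the translate of $\Omega$ by $H_0/\tau$. So $c_*(1_\Omega)=c_*(1_{\P\times\cH}-\varphi)$, with $\varphi$ as in (C). By (B) it is enough to show that
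\begin{equation}\label{claim}
1_{\P\times\cH}-\varphi=\kappa\cdot1_{H_0(f)\ne0}\qquad\text{away from }\P\times\{\infty\}.
\end{equation}
Near a point of $\P\times\cH$, the set $\Sigma_\tau$ is empty if $H_0(f)\ne0$, and is a small deformation of a smooth hypersurface if $H_0(f)=0$. So \eqref{claim} holds there. It remains to consider a point $([f_0],L)$ for which $g$ has degree $1\le e\le d$.

\smallskip
\emph{Local coordinates.}
The form $H_0$ does not vanish on $gS_{2d-e}$, since otherwise $gS_{d-e}$ would lie in the kernel of the matrix $H_0$. So $H_0$ is linearly independent of the $e$ linear forms that give $f\bmod g$.

If $H_0(f_0)\ne0$, we normalize $f$ by $H_0(f)=1$. If $H_0(f_0)=0$, we normalize $f$ by a general linear form and put $s=H_0(f)$. As $e+2\le2d+1$, this general form is independent of $s$ and $f\bmod g$. Writing $F=H(f)$, the equation of $\Sigma_\tau$ is $\tau F=1$ in the first case and $\tau F=s$ in the second.

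A translation from $\cH$ only adds a holomorphic function to $F$. So we may assume that $L=\Bez(A_0,B_0)$, and that $F$ is given by \eqref{inverse} up to a holomorphic summand. The map $\Bez$ is a submersion onto the cone near $(A_0,B_0)$, so we may compute $\varphi$ in the space of triples $(f,A,B)$. After changing the basis of the pencil and the coordinate $z$, we may assume that $A_0/g$ is prime to $g$ and that $A_0$ does not vanish at $z=\infty$.

For each $i$ let $\mu_i=\ord_{z_i}g$ and $\nu_i=\ord_{z_i}f_0$, and centre the coordinate $z$ at $z_i$. Factor $A=g_iA_i$, where $g_i$ is monic of degree $\mu_i$ and has its zeros near $z_i$. There are two cases.
\begin{itemize}
\item[(a)] If $\nu_i<\mu_i$, factor $f=\phi_if_i$, where $\phi_i$ is monic of degree $\nu_i$ and has its zeros near $z_i$. Let $u_i$ be the remainder of $A_iB/f_i$ modulo $g_i$.
\item[(b)] If $\nu_i\ge\mu_i$, let $\phi_i$ and $u_i$ be the remainders of $f$ and $A_iB$ modulo $g_i$.
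\end{itemize}

The coefficients of the $g_i,\phi_i,u_i$, other than the leading $1$'s, vanish at the given point. Together with $s$, when it is present, they are part of a system of local coordinates. Indeed, varying $B$ moves the $u_i$ arbitrarily and fixes the rest. Varying $f$ moves the $\phi_i$ and $s$ arbitrarily and fixes the $g_i$. Varying $A$ moves the $g_i$ arbitrarily.

A nearby triple lies over $\cH$ exactly when $g_i$ and $u_i$ are coprime for all $i$. The remaining zeros of $A_0$ are not zeros of $B_0$, so \eqref{inverse} gives
$$F=F_0+F_1+\dots+F_l,\qquad F_i=\sum_{g_i(z)=0}\Res\frac{\phi_i\,dz}{g_iu_i}\quad(i\ge1),$$
with $F_0$ holomorphic.

We can absorb $F_0$ into $F_1$. In case (a), replace $u_1$ by the remainder of $u_1/(1+F_0z^{\mu_1-\nu_1-1}u_1)$ modulo $g_1$. In case (b), replace $\phi_1$ by the remainder of $\phi_1+F_0z^{\mu_1-1}u_1$. Either substitution is a change of coordinates that preserves coprimality and adds $F_0$ to $F_1$. So we assume that $F_0=0$, and take for $\mathbb D$ a polydisc of radius $\rho$ in these coordinates.

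\smallskip
\emph{Circle actions.}
The Euler characteristic of $\Sigma_\tau\cap\mathbb D$ equals that of the fixed set of any compact torus acting on it. All $u_i$ are nonzero on $\Sigma_\tau$.

If $H_0(f_0)=0$, the circle acts by $u_i\mapsto\lambda^{-1}u_i$ for all $i$ and $s\mapsto\lambda s$. It has no fixed points on $\Sigma_\tau$, so $\varphi=0$, in agreement with \eqref{claim}.

Now let $H_0(f_0)\ne0$. For each $i$ we have a circle action that preserves $F_i$. In case (b) it multiplies $\phi_i$ and $u_i$ by $\lambda$, and it has no fixed points on $\Sigma_\tau$. In case (a) it sends $(g_i,\phi_i,u_i)$ to
$$\bigl(\lambda^{-\mu_i}g_i(\lambda z),\ \lambda^{-\nu_i}\phi_i(\lambda z),\ \lambda^{\mu_i-\nu_i-1}u_i(\lambda z)\bigr).$$
A fixed point with $u_i\ne0$ exists only if $\mu_i=\nu_i+1$. Then $g_i=z^{\mu_i}$, $\phi_i=z^{\nu_i}$, the polynomial $u_i$ is constant, and $F_i=1/u_i$.

So $\varphi=0$ unless $\mu_i=\nu_i+1$ for all $i$. In that case the common fixed set is the product of a polydisc with
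$$\{(F_1,\dots,F_l)\in\C^l:\ F_1+\dots+F_l=1/\tau,\ \ |F_i|>1/\rho\text{ for all }i\}.$$
We compute its Euler characteristic by inclusion and exclusion with compact supports. For a proper subset $I\subset\{1,\dots,l\}$, the conditions $|F_i|\le1/\rho$, $i\in I$, cut out of the hyperplane a product of closed discs and an affine space. For the full subset they cut out the empty set, when $\tau$ is small. Hence $\varphi=(-1)^{l-1}=-\kappa$, and \eqref{claim} is proved.
\end{proof}

\section{The proof of the theorem}

We first write $\kappa$ as a pushforward from smooth varieties. Constructible functions on the disjoint union of the spaces $\P(S_a)$ form a ring under the convolution
$$(\alpha*\alpha')(g)=\sum_{g=g_1g_2}\alpha(g_1)\alpha'(g_2),$$
where forms are taken up to scalars. Let $\theta$ be the inverse of $1*1$. Explicitly, $\theta(g)$ is the product, over the zeros of $g$ with multiplicities $\mu$, of the coefficients of $T^\mu$ in $(1-T)^2$. The identity
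$$(1-T)^2\cdot\frac1{1-T}\cdot(1+T+\dots+T^\nu)=1-T^{\nu+1},$$
applied at each point of $\P^1$ with $\nu$ the order of $f$, shows that
\begin{equation}\label{convolution}
\kappa([f],L)=\sum_{g=g_1g_2g_3,\ g_3\mid f}\theta(g_1).
\end{equation}

For $a_1+a_3\le d$, consider the product $\P(S_{a_1})\times\P(S_{a_3})\times\P(S_{2d-a_3})$, with points $(g_1,g_3,f')$ and hyperplane classes $h_1,h_3,h_4$. Let $M_{a_1,a_3}$ be the bundle over it whose fibre is the variety $M_{d-a_1-a_3}$ formed for the space $g_1g_3S_{d-a_1-a_3}\subset V$. It is associated, through the scaling action, to the line bundle of class $2h_1+2h_3$.

The variety $M_{a_1,a_3}$ is smooth and projective. It maps to $\P\times G$ by $([g_3f'],(K,\beta))$, and $\xi$ pulls back to $h_3+h_4$. By Proposition \ref{closure} and \eqref{convolution}, the pushforwards of the functions $\theta(g_1)$ add up to $\kappa$ away from $\P\times\{\infty\}$.

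The class $\sigma_r$ annihilates every class supported on $\P\times\{\infty\}$. We use Propositions \ref{reduction} and \ref{special}, together with the formula for $c_*$ under smooth pullback \cite[Theorem 1.4]{Sch}. They give
\begin{multline*}
\Delta(m,d,r)=(-1)^{m-\binom{r+1}2}\sum_{a_1,a_3}\int_{M_{a_1,a_3}}\frac{\xi^{m-1}}{(1+\xi)^{m+1}}\,\sigma_r\,c(T_{\rm rel})\\
\times c_*(\theta)\,(1+h_3)^{a_3+1}(1+h_4)^{2d-a_3+1},
\end{multline*}
where $T_{\rm rel}$ is the relative tangent bundle and $c_*(\theta)$ is pulled back from $\P(S_{a_1})$.

Next we localize. Let $\C^*$ act on the fibres of $M_{a_1,a_3}$. Each integral is the constant term of the corresponding equivariant integral, which is a power series in $v$. Inserting the factor $(1+\xi)/(1+\xi+v)$ does not change this constant term. We apply the localization formula \cite{AB}.

The fixed components over $\infty$ do not contribute. Each of the others is the product of the base with a space $\P(S_{a_2})$, with hyperplane class $h_2$, where $e=a_1+a_2+a_3\le d$. On it we have $K=g_1g_2g_3S_{d-e}$. Put
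$$t=n-e,\qquad w=v+2(h_1+h_2+h_3).$$
Lemma \ref{segre} applies with this $w$. Lemma \ref{normal} applies to the fibres, with $e$, $h$, $v$ replaced by $a_2$, $h_2$, $v+2h_1+2h_3$. We obtain $\Delta(m,d,r)=\sum_{k,t}\gamma'(k,t)\delta_r(k,t)$, where
\begin{multline}\label{local}
\gamma'(k,t)=(-1)^{m-k}\sum_{a_1+a_2+a_3=e}\Res_{v=0}\int c_*(\theta)\,(1+h_3)^{a_3+1}(1+h_4)^{2d-a_3+1}\\
\times(1+h_2)^{a_2+1}\Bigl(\frac{1+h_2-w}{h_2-w}\Bigr)^{a_2}R\,dv,
\end{multline}
$$R=\frac{\xi^{m-1}}{v\,(1+\xi)^{m}(1+\xi+v)}\Bigl(\frac w{1+w}\Bigr)^{k-2t+1}\Bigl(\frac{(1+h_2-w)\,w}{(h_2-w)(w-1)}\Bigr)^{2t+1}.$$
It remains to show that $\gamma'=\gamma$.

The shift from $v$ to $w$ is nilpotent. So we may take the residue at $w=0$ instead, with $v=w-2(h_1+h_2+h_3)$ and all factors expanded in powers of the $h_i$. The integral over $\P(S_{a_2})$ is the residue at $h_2=0$ against $dh_2/h_2^{a_2+1}$. It turns the second line of \eqref{local} into
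$$q^{-a_2}R\,\frac{(1+h_2)\,dh_2}{h_2}\,dw,\qquad\text{where}\quad q=\frac{h_2(h_2-w)}{(1+h_2)(1+h_2-w)}.$$
Write $q^{-a_2}=q^{-e}q^{a_1}q^{a_3}$. We may now sum over all $a_1,a_3\ge0$, because the added terms have no pole at $h_2=0$.

For every power series $\Phi$ we have
\begin{align}
\sum_aq^a\int_{\P(S_a)}(1+h)^{a+1}\Phi(h)&=(1-q)^{-2}\,\Phi(\epsilon(q)),\label{one}\\
\sum_aq^a\int_{\P(S_a)}c_*(\theta)\,\Phi(h)&=(1-q)^{4}\,\Phi(-2\epsilon(q)).\label{theta}
\end{align}
For $\Phi=h^i$, the first identity says that $\sum_a\binom{a+1}{i+1}q^a=q^i(1-q)^{-i-2}$. For the second, observe that $\alpha\mapsto\sum_aq^a\int c_*(\alpha)\exp(\lambda h)$ takes convolution to product. This is because $c_*$ is compatible with products and proper pushforward, and $h$ is additive under multiplication of forms. By \eqref{one} this map sends $1$ to $(1-q)^{-2}\exp(\lambda\epsilon(q))$. So it sends $\theta$ to $(1-q)^4\exp(-2\lambda\epsilon(q))$, which proves \eqref{theta}.

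By \eqref{theta}, the sum over $a_1$ replaces $h_1$ by $-2\epsilon(q)$ and contributes the factor $(1-q)^4$. For the sum over $a_3$ we apply \eqref{one} twice, with a variable $p$ that marks the degree of $g_3f'$. This replaces $h_3$ by $\epsilon(pq)$ and $\xi$ by $\zeta$, and contributes the factor $(1-p)^{-2}(1-pq)^{-2}$. We must then take the coefficient of $p^{2d}$. A direct calculation gives
$$\frac{\zeta^{m-1}}{(1+\zeta)^{m+1}(1-p)^2(1-pq)^2}=\frac{p^{m-1}(1+q-2pq)^{m-1}}{(1-p^2q)^{m+1}}.$$

Finally substitute $h_2=\epsilon(xy)$ and $h_2-w=\epsilon(y)$. The iterated residue is an integral over a torus $|h_2|\ll|w|\ll1$. Since $h_2=xy(1+\cdots)$ and $w=-y(1+\cdots)$, this torus is homologous to a small torus in the variables $x,y$, with the same orientation. Under the substitution, $q=xy^2$ and $v=-\eta$, and
\begin{gather*}
\frac w{1+w}=-\frac{y(1-x)}{1+q-2y},\qquad
\frac{(1+h_2-w)\,w}{(h_2-w)(w-1)}=\frac{1-x}{1+q-2xy},\\
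\frac{(1+h_2)\,dh_2}{h_2}\wedge dw=-\frac{dx\wedge dy}{x(1-xy)^2(1-y)^2}.
\end{gather*}
The signs multiply to $(-1)^{m-k}(-1)^{k+1}(-1)^2=(-1)^{m+1}$. Using $e+t=d+1$, we find that $\gamma'(k,t)$ is the coefficient of $p^{2d}$ in
$$(-1)^{m+1}\Res_{x=y=0}\ p^{m-1}\,\Gamma_{k,t}\,\frac{dx\,dy}{x^{e+1}\,y^{2d+2-k}}.$$
This is $\gamma(k,t)$ for $k\le2d+1$, and it is zero for larger $k$. The proof of Theorem \ref{main} is complete.\qed

\begin{example}
For Gram spectrahedra, expanding \eqref{gram} gives
$$\gamma(2d+1,d)=-(2d+4),\qquad\gamma(2d,d)=-(4d+2).$$
For forms of degree $6$, $8$ and $10$, the nonzero terms of the formula in ranks $3$ and $4$ are
\begin{align*}
\Delta(7,3,3)&=16-14\cdot1=2,\\
\Delta(9,4,3)&=290-12\cdot4-18\cdot12-2\cdot1=24,\\
\Delta(11,5,3)&=5184-14\cdot90-22\cdot207+220\cdot4-2\cdot12-4\cdot1=222,\\
\Delta(11,5,4)&=630-14\cdot40-22\cdot16+288\cdot1=6.
\end{align*}
In each line the first term is the degree of a general program of the same size. Up to degree $12$, the nonzero values of $\Delta(2d+1,d,r)$ with $d\geq2$ are
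\[
\begin{array}{c|ccccc}
2d&4&6&8&10&12\\ \hline
r=2&3&10&35&126&462\\
r=3&&2&24&222&1912\\
r=4&&&&6&204
\end{array}
\]
The first row is the number $\frac12\binom{2d}d$ of ways to divide the zeros of a form into two sets of equal size, i.e.\ of its inequivalent representations as a sum of two complex squares.
\end{example}

\begin{example}
When $m=\binom{r+1}2$, the number $\Delta(m,d,r)$ counts the matrices of corank $r$ in $C+\langle H_1,\dots,H_m\rangle$. The formula gives
$$\Delta(6,3,3)=8-6\cdot1=2,\qquad\Delta(10,5,4)=126-10\cdot16+38\cdot1=4.$$
So a general symmetric $6\times6$ matrix can be reduced to rank two by adding a Hankel matrix, and the resulting matrices form a curve of degree $4$. With a general $11$-dimensional space of symmetric matrices in place of the Hankel matrices, the degree is $126$.
\end{example}

\begin{thebibliography}{MRWW}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

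\bibitem[vBR]{vBR} H.-C. Graf von Bothmer and K. Ranestad, \emph{A general formula for the algebraic degree in semidefinite programming}, Bull. London Math. Soc. \textbf{41} (2009), 193--197; arXiv:math/0701877.

\bibitem[BDF]{BDF} A. Braverman, G. Dobrovolska and M. Finkelberg, \emph{Gaiotto--Witten superpotential and Whittaker D-modules on monopoles}, Adv. Math. \textbf{300} (2016), 451--472.

\bibitem[CPSV]{CPSV} L. Chua, D. Plaumann, R. Sinn and C. Vinzant, \emph{Gram spectrahedra}, Contemp. Math. \textbf{697} (2017), 81--105.

\bibitem[HST]{HST} S. Ho\c{s}ten, I. Shankar and A. Torres, \emph{The degree of the central curve in semidefinite, linear, and quadratic programming}, arXiv:2011.15115.

\bibitem[LLT]{LLT} D. Laksov, A. Lascoux and A. Thorup, \emph{On Giambelli's theorem on complete correlations}, Acta Math. \textbf{162} (1989), 143--199.

\bibitem[Mac]{Mac} R. D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

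\bibitem[MRWW]{MRWW} L. G. Maxim, J. I. Rodriguez, B. Wang and L. Wu, \emph{Linear optimization on varieties and Chern--Mather classes}, arXiv:2208.09073.

\bibitem[MMW]{MMW} M. Micha{\l}ek, L. Monin and J. A. Wi\'sniewski, \emph{Maximum likelihood degree, complete quadrics and $\C^*$-action}, arXiv:2004.07735.

\bibitem[MSUZ]{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler and P. Zwiernik, \emph{Exponential varieties}, Proc. London Math. Soc. \textbf{112} (2016), 27--56.

\bibitem[NRS]{NRS} J. Nie, K. Ranestad and B. Sturmfels, \emph{The algebraic degree of semidefinite programming}, Math. Program. \textbf{122} (2010), 379--405.

\bibitem[ORSV]{ORSV} J. C. Ottem, K. Ranestad, B. Sturmfels and C. Vinzant, \emph{Quartic spectrahedra}, Math. Program. \textbf{151} (2015), 585--612.

\bibitem[PSV]{PSV} D. Plaumann, B. Sturmfels and C. Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Comput. \textbf{46} (2011), 712--733.

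\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, arXiv:1510.01986.

\bibitem[STV]{STV} J. Seade, M. Tib\u{a}r and A. Verjovsky, \emph{Global Euler obstruction and polar invariants}, Math. Ann. \textbf{333} (2005), 393--403.

\bibitem[Ver]{Ver} J.-L. Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque \textbf{82--83} (1981), 149--159.

\end{thebibliography}

\end{document}
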